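\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem*{quest*}{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\dV}{\,d\mathit{Vol}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the maximal multiplicity of Schr\"odinger eigenvalues\\ on surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
On a compact surface of Euler genus $h$ the $k$th eigenvalue of a Schr\"odinger operator is known to have multiplicity at most $2(k+h)+1$. We show that for every Riemannian metric and every $k>h/2$ some smooth potential produces the multiplicity $k+h+1$. For the sphere and $k\geqslant2$ this is the sharp value found by Chen, Long and Zhang. The new phenomenon is that every handle adds two to it, and every cross-cap adds one. Hence the topological term in the classical bound cannot be replaced by a sublinear function of the genus. In the same range of $k$ we prove that the largest possible vanishing order of a $k$th eigenfunction is exactly $k+h$.
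\end{abstract}

\section{Introduction and statements of results}
\subsection{Multiplicity bounds}
Throughout, $M$ is a compact connected surface with Euler characteristic $\chi$ and $l\geqslant0$ boundary components, and
$$
h=2-\chi-l
$$
is its {\em Euler genus}. Thus $h$ is twice the number of handles if $M$ is orientable, and the number of cross-caps otherwise. Given a metric $g$ and a smooth potential $\nu$, we list the eigenvalues of $-\Delta_g+\nu$ as $\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\ldots$, using the Dirichlet condition on $\partial M$. The multiplicity of $\lambda_k$ is denoted by $m_k(g,\nu)$.

Cheng~\cite{Cheng} discovered that $m_k(g,\nu)$ is controlled by $k$ and the topology alone. His estimate was sharpened and extended by Besson~\cite{Be}, Nadirashvili~\cite{Na}, and Karpukhin, Kokarev and Polterovich~\cite{KKP}. We quote it in the form given by Kokarev~\cite{Ko}, who showed that it remains true for potentials in $L^p$, $p>1$.
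\begin{theorem}
\label{t0}
For all $g$, $\nu$ and $k\geqslant1$ one has $m_k(g,\nu)\leqslant 2(k+h)+1$.
\end{theorem}

It is a long-standing problem to find how much of this bound is attained. Most of the work concerns two extreme cases.

The first case is $h=0$. After the improvements in~\cite{HHN,BH}, it was settled by Chen, Long and Zhang~\cite{CLZ}: in our numbering, the largest value of $m_k$ on the sphere, and on plane domains, is $k+1$ for every $k\geqslant2$.

The second case is $k=1$. On closed surfaces Colin de Verdi\`ere~\cite{CV87} obtained multiplicities of order $\sqrt h$ and conjectured an exact formula of that order. The formula fails in genus $10$, $17$ and $37$, see~\cite{FGPP}. S\'evennec~\cite{Se} proved that $m_1\leqslant h+3$ when $\chi<0$, and Letrouit and Machado~\cite{LM} found a bound sublinear in $h$ under curvature and injectivity radius assumptions.

For general $k$ and $h$ there are further upper bounds, see~\cite{Ber}, but we know of no earlier examples in which $m_k-k$ grows faster than $\sqrt h$. One might therefore expect the topology to contribute only $o(h)$ to the multiplicity. Our main result shows that its contribution is linear.

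\begin{theorem}
\label{t1}
Let $(M,g)$ be a compact connected Riemannian surface of Euler genus $h$, with or without boundary. Let $k\geqslant1$ be an integer such that $k\geqslant h/2$ if $M$ is orientable, and $k>h/2$ if it is not. Then there is a potential $\nu\in C^\infty(M)$ for which $\lambda_{k-1}<\lambda_k$ and
$$
m_k(g,\nu)=k+h+1.
$$
For $1\leqslant k<h/2$ the same holds with the multiplicity $3k+1$.
\end{theorem}

Thus for $k>h/2$ the bound of Theorem~\ref{t0} is optimal up to a factor smaller than two, on every surface and for every metric. In orientable genus $\gamma\geqslant1$ the eigenvalue $\lambda_\gamma$ can have multiplicity $3\gamma+1$, so no estimate of the form $m_k\leqslant 2k+o(h)$ is true. Likewise, an extension of the bound of~\cite{CLZ} of the form $m_k\leqslant k+C(h)$ must have $C(h)\geqslant h+1$.

We do not prove a matching upper bound when $h>0$, and we leave the following question open.
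\begin{quest*}
Is $k+h+1$ the largest value of $m_k(g,\nu)$ once $k$ is sufficiently large in terms of $h$?
\end{quest*}

\subsection{Vanishing orders and connected sums}
The proof of Theorem~\ref{t0} has two parts, see~\cite[Sect.~4]{Ko}. First, Courant's theorem and Euler's inequality for the nodal graph show that a $\lambda_k$-eigenfunction $u$ satisfies
\begin{equation}
\label{order}
\ord_x(u)\leqslant k+h
\end{equation}
at every interior point $x$, where $\ord_x$ is the order of vanishing. Second, each positive order accounts for at most two dimensions of the eigenspace. It turns out that nothing is lost in the first part, and that all the orders allowed by~\eqref{order} can occur together.

\begin{theorem}
\label{t2}
Let $M$ and $k$ be as in the first assertion of Theorem~\ref{t1}. There are a metric, a smooth potential and an interior point $x\in M$ such that the $\lambda_k$-eigenspace has a basis $u_0,\ldots,u_{k+h}$ with $\ord_x(u_n)=n$. In particular, the largest vanishing order of a $\lambda_k$-eigenfunction, over all metrics and potentials on $M$, equals $k+h$.
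\end{theorem}

Both theorems follow from a gluing result. The {\em index} of an operator is the number of its negative eigenvalues, and its {\em nullity} is the dimension of its kernel. We call an operator {\em stable} if, for a basis $(u_i)$ of its kernel, the products $u_iu_j$ with $i\leqslant j$ are linearly independent. For $n\geqslant1$ put
$$
\omega_n^+(\theta)=\cos(n\theta-\pi/4),\qquad \omega_n^-(\theta)=\cos(n\theta+\pi/4).
$$
Together with the constant function they form an orthogonal basis of $L^2$ of the circle.

\begin{defin*}
A {\em block of type $(k,d)$} is a compact connected surface $\Sigma$, with a Schr\"odinger operator and a conformal coordinate $\zeta=\rho e^{i\theta}$ on an interior disc $\{\rho<2\}$, such that:
\begin{itemize}
\item[(i)] the potential vanishes on this disc;
\item[(ii)] the operator has index $k$ and nullity $d$;
\item[(iii)] the kernel has a basis $f_1,\ldots,f_d$ with $f_n=\rho^n\omega_n^+(\theta)+O(\rho^{n+1})$.
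\end{itemize}
\end{defin*}

\begin{theorem}
\label{t3}
Let $\Sigma_1,\ldots,\Sigma_p$ be blocks of types $(k_j,d_j)$. Then their connected sum carries a metric and a smooth potential for which the Schr\"odinger operator is stable, of index $k=\sum k_j$ and nullity $m=1+\sum d_j$. At some interior point the functions in its kernel realise each of the vanishing orders $0,1,\ldots,m-1$.
\end{theorem}

We show that the sphere, the projective plane and the torus are blocks of types $(1,1)$, $(1,2)$ and $(1,3)$ respectively. By~\eqref{order} every block satisfies $d\leqslant k+h$, so no other choice of blocks can improve on the value $k+h+1$.

Joining surfaces by thin necks always gives a cluster of nearly equal eigenvalues. The difficulty is that the pieces interact and the cluster splits, at rates that depend on the vanishing orders. We attach all the blocks to a sphere with zero potential, at points of the real axis. Seen from that sphere, the function $f_n$ is a multipole $\re(e^{i\pi/4}(z-x)^{-n})$. The interaction of two such multipoles with real centres is a real multiple of $\re(e^{i\pi/2})$, and so vanishes. For $n=1$ this is the planar form of the familiar ``magic angle'' at which parallel dipoles do not interact. What we use is that a single phase works for all orders at once. The remaining errors are removed by the transversality method of Arnold~\cite{Ar} and Colin de Verdi\`ere~\cite{CV87,CV88}. In~\cite{CV87,CLZ} that method is applied to operators that approximate a graph. Our limit model is closer to a system of point scatterers, whose multiple zero-energy states were studied in three dimensions in~\cite{GN}.

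Sect.~\ref{prem} contains the perturbation lemmas. The three basic blocks are built in Sect.~\ref{blocks}, and the theorems above are proved in Sect.~\ref{proofs}. In Sect.~\ref{holes} we obtain the same multiplicities for Dirichlet Laplacians, without a potential, on surfaces with many holes. We make no claim about the Laplace--Beltrami operator of a closed surface.

\section{Preliminaries}
\label{prem}
\subsection{Quadratic forms}
All function spaces are real. If a surface has boundary, then $H^1$ means the Sobolev space of functions with zero trace. The index and the kernel of $-\Delta_g+\nu$ are those of the form
$$
q(u)=\int\bigl(\abs{\nabla u}^2+\nu u^2\bigr)\dV_g
$$
on $H^1$. This form depends only on the conformal class of $g$ and on the density $\nu\dV_g$. If it has index $k\geqslant1$ and nullity $m\geqslant1$, then $\lambda_{k-1}<\lambda_k=0$ and $m_k(g,\nu)=m$. We use the same letter for a quadratic form and its polarisation, and write $\Sym(E)$ for the space of quadratic forms on $E$.

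We need the usual Schur complement. Let $q=\langle A\,\cdot,\cdot\rangle$ be a bounded symmetric form on a Hilbert space $H$, and let $K\subset H$ be a finite-dimensional subspace. Denote by $P$ the orthogonal projection onto $K^\perp$, and put $A^\perp=PA|_{K^\perp}$.

\begin{lemma}
\label{schur}
Suppose that $A^\perp$ is invertible. For $f\in K$ define
$$
Jf=f-(A^\perp)^{-1}PAf,\qquad S(f)=q(f)-\langle (A^\perp)^{-1}PAf,PAf\rangle .
$$
Then $\ker q=J(\ker S)$ and $\ind q=\ind A^\perp+\ind S$.
\end{lemma}
\begin{proof}
The decomposition $H=JK\oplus K^\perp$ is orthogonal for $q$, and $q(Jf)=S(f)$.
\end{proof}

\subsection{Transversality}
The next two lemmas are versions of the stability principle of~\cite{CV88}; see also~\cite[Lemma~2.1]{CLZ}. Let $q_t$ be a $C^1$ family of bounded symmetric forms on $H$, where $t$ varies near the origin of a finite-dimensional space. Assume that $q_0$ is represented by the identity plus a compact operator, for some equivalent inner product, and put $E=\ker q_0$. We call the family {\em transversal} if the differential of $t\mapsto q_t|_E$ at the origin is an isomorphism onto $\Sym(E)$.

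\begin{lemma}
\label{ift}
Let $q_t$ be transversal. For each symmetric form $a$ of sufficiently small norm there is a parameter $t(a)$ such that $q_{t(a)}+a$ has the same index and nullity as $q_0$. The parameter $t(a)$ and the kernel of $q_{t(a)}+a$ depend continuously on $a$, and $t(0)=0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{schur} to $q_t+a$ with $K=E$. For small $(t,a)$ the operator $A^\perp$ is invertible and has the index of $q_0$. The form $S$ is a $C^1$ function of $(t,a)$ that vanishes at the origin, where its $t$-differential equals that of $q_t|_E$. The implicit function theorem solves the equation $S=0$.
\end{proof}

By duality, a Schr\"odinger operator is stable precisely when there is a space $\mathcal B$ of smooth functions which the map $b\mapsto\int bu^2d\mu$ sends isomorphically onto $\Sym(\ker q)$. Here $\mu$ is any smooth positive measure.

\begin{lemma}
\label{res}
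Let $q$ be the form of a stable operator of index $k$ and nullity $m$. Choose $\Lambda>0$ so that $q+\Lambda\int u^2d\mu$ is coercive, and let $T$ be the inverse of the operator defined by this form in $L^2(\mu)$. Suppose that bounded self-adjoint operators $T_j$ converge to $T$ in norm. Then for large $j$ there are smooth functions $b_j$, tending to zero uniformly, such that
$$
1-\Lambda(1+T_jb_j)^{-1}T_j
$$
has index $k$ and nullity $m$.
\end{lemma}
\begin{proof}
The operator $1-\Lambda T$ has index $k$ and kernel $\ker q$. The family $1-\Lambda(1+Tb)^{-1}T$, with $b\in\mathcal B$, has differential $\Lambda TbT$, which restricts to $\Lambda^{-1}\int bu^2d\mu$ on the kernel. So the family is transversal. Let $a_j(b)$ be the change in it caused by replacing $T$ with $T_j$. Then $a_j(b)\to0$ uniformly on a small closed ball in $\mathcal B$. For large $j$ the map $b\mapsto t(a_j(b))$ of Lemma~\ref{ift} sends this ball into itself. We take for $b_j$ a fixed point, which exists by Brouwer's theorem.
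\end{proof}

If $T_j$ is the inverse of an operator $L_j$, then $(1+T_jb)^{-1}T_j$ is the inverse of $L_j+b$. The conclusion then says that $L_j+b_j-\Lambda$ has index $k$ and nullity $m$, provided that $L_j+b_j$ is positive.

\section{The three basic blocks}
\label{blocks}
\begin{prop}
\label{three}
The sphere, the projective plane and the torus can be made into blocks of types $(1,1)$, $(1,2)$ and $(1,3)$ respectively.
\end{prop}

We start from the following operators of index one, and denote the kernel by $E$.
\begin{itemize}
\item For $d=1$, the operator $-\Delta-2$ on the round sphere. Here $\dim E=3$.
\item For $d=2$, the operator $-\Delta-6$ on the round projective plane. Here $\dim E=5$.
\item For $d=3$, the operator $-\Delta-1$ on the flat equilateral torus whose shortest non-zero frequencies are the sixth roots of unity $\xi_1,\ldots,\xi_6\in\mathbf R^2$, in cyclic order. Here $\dim E=6$.
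\end{itemize}
Their transversality goes back to~\cite{CV88}. We give a proof of the local form that we need.

\begin{lemma}
\label{models}
In each of the three cases, and for any non-empty open set $O$, there is a transversal family $q_t$ obtained by changing the metric and the potential on a compact subset of $O$.
\end{lemma}
\begin{proof}
A trace-free variation $\dot g$ of the metric and a variation $\dot\nu$ of the potential change $q(u)$ at the rate
$$
\int\bigl(\dot\nu u^2-\langle\dot g,du\otimes du\rangle\bigr)\dV_g.
$$
Let $(u_i)$ be a basis of $E$, and suppose that a symmetric matrix $(a_{ij})$ annihilates all such variations supported in $O$. Then the function $\sum a_{ij}u_iu_j$ and the trace-free part of $\sum a_{ij}du_i\otimes du_j$ vanish on $O$, and by analyticity everywhere. It suffices to deduce that $a=0$.

For the sphere this is clear, since a quadratic form on $\mathbf R^3$ is determined by its values on unit vectors.

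For the projective plane, the products span a rotation invariant subspace of the sum of the spherical harmonics of degrees $0$, $2$ and $4$. The identity $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$ for Legendre polynomials shows that they span the whole sum. Its dimension is $15$, which is the number of products, so the products are independent.

For the torus, an unordered pair of unit vectors is determined by its sum unless that sum is zero. Hence the relation must have the form
$$
\sum_{i=1}^3c_i\bigl(\cos^2(\xi_i\cdot x)+\sin^2(\xi_i\cdot x)\bigr)=0,
$$
and so $\sum c_i=0$. The corresponding tensor is $\sum c_i\,\xi_i\otimes\xi_i$. Both its trace and its trace-free part vanish. The three tensors $\xi_i\otimes\xi_i$ are independent, so all $c_i$ are zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{three}]
Put $d'=\min(d,2)$. Choose a geodesic disc $D$ so small that $q$ is positive on the non-zero functions supported in $\bar D$. Let $\zeta=\rho e^{i\theta}$ be a conformal coordinate on $D$ in which the metric is rotationally symmetric. Fix a family $q_t$ as in Lemma~\ref{models}, with $O$ disjoint from $\bar D$.

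\smallskip
\noindent
{\em Step 1: removing the potential near the centre.} Consider the following property of a kernel.
\begin{itemize}
\item[($*$)] Taking the Fourier components of orders at most $d'$ on $\partial D$ maps the kernel onto the trigonometric polynomials of degree at most $d'$. If $d=3$, then the functions in the one-dimensional null space of this map, other than zero, have a non-zero component of order $3$.
\end{itemize}
The space $E$ has this property. Indeed, each Fourier component of a solution in $D$ is again a solution, so by the choice of $D$ it vanishes on $\partial D$ only if it vanishes identically. For $d\leqslant2$ the claim now follows from the standard basis of spherical harmonics. For $d=3$ the coefficient of $e^{in\theta}$ in $\sum_{j=1}^6c_je^{i\xi_j\cdot x}$ is a Bessel function of the radius times a non-zero multiple of $\sum_jc_je^{-\pi ijn/3}$. These six sums, for $n=0,\pm1,\pm2,3$, are independent linear functions of $(c_j)$.

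Let $0\leqslant\varphi\leqslant1$ be a smooth radial function that equals one near the centre of $D$, and put $a_0(u)=-\int\varphi\nu u^2\dV_g$. The norm of $a_0$ on $H^1$ tends to zero as the support of $\varphi$ shrinks. Property~($*$) is open. By Lemma~\ref{ift} we can therefore fix $\varphi$ so that $q_{t(a_0)}+a_0$ has index one, and its kernel $E'$ has the dimension of $E$ and satisfies~($*$).

In $D$ the new potential is $(1-\varphi)\nu$. It is radial, and it is not smaller than $\nu$. Hence the component of order $n$ of a solution is $\phi_n(\rho)\omega(\theta)$, where $\phi_n=\rho^n$ near the centre and $\phi_n\ne0$ on $\partial D$. It follows that~($*$) also holds for $E'$ on every small circle about the centre. We rescale $\zeta$ so that $\varphi=1$ on $\{\rho<2\}$. If $d=3$, we also rotate $\zeta$ so that the null space in~($*$) is spanned by a function $\rho^3\omega_3^++O(\rho^4)$.

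\smallskip
\noindent
{\em Step 2: removing the unwanted part of the kernel.} For small $\alpha$ let $\ell_0(u)$ and $\ell_n^\pm(u)$ be the Fourier coefficients of $u$ on $\{\rho=1\}$ with respect to the functions $1$ and $\omega_n^\pm(\theta-\alpha)$. They are bounded functionals on $H^1$ that depend continuously on $\alpha$. On functions harmonic in $\{\rho<2\}$ they are the Taylor coefficients. By Step~1 the functionals
\begin{equation}
\label{basis}
\ell_1^+,\ldots,\ell_d^+,\quad \ell_0,\ \ell_1^-,\ldots,\ell_{d'}^-
\end{equation}
form a basis of the dual of $E'$ for all $\alpha$ in some interval $[-\alpha_0,\alpha_0]$, with $0<\alpha_0<\pi/6$. Put
$$
B=\ell_0^2+\sum_{n=1}^{d'}(\ell_n^-)^2,\qquad q'=q_{t(a_0-\kappa B)}+a_0,
$$
where $\kappa\geqslant0$ is small. Then $q'$ is the form of a Schr\"odinger operator whose potential vanishes on $\{\rho<2\}$. By Lemma~\ref{ift} the form $q'-\kappa B$ has index one, and its kernel $K$ is close to $E'$. Let $f_1,\ldots,f_d$ be the first $d$ vectors of the basis of $K$ dual to~\eqref{basis}. They lie in the kernel of $B$, and hence in the kernel of $q'$.

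Apply Lemma~\ref{schur} to $q'$ and $K$. The operator $A^\perp$ has index one and a uniformly bounded inverse, and $S=\kappa B|_K+O(\kappa^2)$ uniformly in $\alpha$. The vectors $f_n$ belong to $\ker S$. On the span of the other dual basis vectors $B$ is the sum of the squares of the coordinates, so $S$ is positive definite there for small $\kappa>0$. Thus $q'$ has index one and its kernel is spanned by $f_1,\ldots,f_d$.

By construction $f_n$ has no Taylor terms of degree less than $n$, and $\ell_n^+(f_n)=1$. Also $\ell_n^-(f_n)=0$ for $n\leqslant2$. It remains to arrange that $\ell_3^-(f_3)=0$ when $d=3$. This number is continuous in $(\kappa,\alpha)$ and equals $\tan3\alpha$ when $\kappa=0$. So for each small $\kappa>0$ it vanishes at some $\alpha\in(-\alpha_0,\alpha_0)$. With the coordinate $e^{-i\alpha}\zeta$ we obtain the required block.
\end{proof}

\section{The proofs}
\label{proofs}
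\subsection{Proof of Theorem~\ref{t3}}
On the Riemann sphere $\hat{\mathbf C}$ mark the real points $x_j=3j$, $0\leqslant j\leqslant p$, and put
$$
U=\{\abs{z+3}<1\},\qquad X=\hat{\mathbf C}\setminus\bigcup_{j=1}^p\{\abs{z-x_j}\leqslant1/2\}.
$$
Near $x_j$ we write $z-x_j=re^{i\theta}$. The blocks will be attached at $x_1,\ldots,x_p$, and $x_0=0$ will be the point with prescribed vanishing orders. Integrals over subsets of $\mathbf C$ are taken with respect to Lebesgue measure.

Put $d_0=N=m-1$. Let $\mathcal R$ be the space of rational functions with real coefficients that are bounded at infinity and whose only poles are at the points $x_j$, of orders at most $d_j$. Define
$$
\mathcal S=\{\re(e^{i\pi/4}R):R\in\mathcal R\},\qquad \dim\mathcal S=m+N.
$$
The functions with no pole at the origin form a subspace $\mathcal S_0$ of dimension $m$. The Laurent coefficients of $R$ at a real point are real. Hence for $0<r<3$ each $s\in\mathcal S$ has an expansion
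\begin{equation}
\label{laurent}
s=\sum_{n=1}^{d_j}\alpha_nr^{-n}\omega_n^+(\theta)+\beta_0+\sum_{n\geqslant1}\beta_nr^n\omega_n^-(\theta).
\end{equation}
The singular part and the regular part use mutually orthogonal angular functions. This is the reason for the phase $\pi/4$.

\begin{lemma}
\label{prod}
There is a space $\mathcal B\subset C_0^\infty(U)$ on which the map $G$, given by $G(b)(s)=\int_Ubs^2$, is an isomorphism onto $\Sym(\mathcal S)$.
\end{lemma}
\begin{proof}
Take a basis $R_0=1,R_1,R_2,\ldots$ of $\mathcal R$, and let
$$
s_i=\tfrac12\bigl(e^{i\pi/4}R_i(z)+e^{-i\pi/4}R_i(\bar z)\bigr)
$$
be the corresponding basis of $\mathcal S$. Suppose that $\sum a_{ij}s_is_j=0$ on $U$, with $a$ symmetric. Applying $\partial_z\partial_{\bar z}$ gives $\sum a_{ij}R_i'(z)R_j'(\bar z)=0$. In this analytic identity $z$ and $\bar z$ may be treated as independent variables. The derivatives $R_i'$ with $i\geqslant1$ are linearly independent, so $a_{ij}=0$ for $i,j\geqslant1$. What remains is a linear relation between the $s_i$, and so $a=0$. The lemma follows by duality.
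\end{proof}

Now we define the glued surface $M_\eps$, for small $\eps>0$. For each $j\geqslant1$ remove the disc $\{r\leqslant\eps\}$ about $x_j$ from the sphere, and the disc $\{\rho\leqslant\eps\}$ from $\Sigma_j$. Identify the annuli $\{\eps<r<1\}$ and $\{\eps<\rho<1\}$ by the rule
$$
\rho=\eps/r,\qquad\theta=\theta.
$$
This map preserves angles, so $M_\eps$ inherits a conformal class. It is diffeomorphic to the connected sum of the blocks. Let $C_j=\Sigma_j\setminus\{\rho<1\}$. This set contains the support of the potential $\nu_j$ of the block. For $b\in\mathcal B$ put
$$
q_b(u)=\int_{M_\eps}\abs{\nabla u}^2+\sum_{j=1}^p\int_{C_j}\nu_ju^2+\int_Ubu^2,
$$
where $C_j$ carries the area measure of the block. For any metric in the conformal class, $q_b$ is the form of a Schr\"odinger operator with a smooth potential. We give $H^1(M_\eps)$ the Hilbert norm
\begin{equation}
\label{norm}
\norm{u}^2=\int_{M_\eps}\abs{\nabla u}^2+\sum_{j=1}^p\int_{C_j}u^2+\int_Uu^2 .
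\end{equation}
By the Poincar\'e inequality, restriction to $H^1(X)$ is bounded uniformly in $\eps$.

The next lemma says that every $s\in\mathcal S$ can be continued into each block with a small error. We denote the centre $\{\rho=0\}$ of the $j$th block by $o_j$.

\begin{lemma}
\label{approx}
Let $s\in\mathcal S$ and $j\geqslant1$. There are solutions $v_\eps$ of $(-\Delta+\nu_j)v=0$ on $\Sigma_j\setminus\{o_j\}$, vanishing on $\partial\Sigma_j$, which after the substitution $\rho=\eps/r$ converge to $s$ in $C^2(\{1/2\leqslant r\leqslant1\})$ as $\eps\to0$.
\end{lemma}
\begin{proof}
The limits of such families form a closed linear subspace of $C^2$ of the annulus. So it is enough to treat the individual terms of~\eqref{laurent}. For $r^{-n}\omega_n^+$ with $n\leqslant d_j$ we take $v_\eps=\eps^{-n}f_n$.

The other terms require solutions that are singular at $o_j$. Let $\sigma$ be harmonic on $\{0<\rho<2\}$. Multiply it by a cut-off function, and apply the Fredholm alternative and Green's formula. This shows that there is a solution on $\Sigma_j\setminus\{o_j\}$, vanishing on $\partial\Sigma_j$ and differing from $\sigma$ by a function harmonic near $o_j$, provided that
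$$
[\sigma,f_i]:=\int_{\rho=1}(\sigma\,\partial_\rho f_i-f_i\,\partial_\rho\sigma)\,d\theta=0\qquad\text{for all }1\leqslant i\leqslant d_j.
$$

We have $[\log\rho,f_i]=-2\pi f_i(o_j)=0$. So there is a solution $V_0$ with singular part $\log\rho$, and $V_0/\log\eps$ converges to the constant $1$.

Let $n\geqslant1$. The number $[\rho^{-n}\omega_n^\pm,f]$ is $2\pi n$ times the coefficient of $\rho^n\omega_n^\pm$ in the Taylor series of $f$. By the definition of a block, $[\rho^{-n}\omega_n^-,f_i]=0$ for all $i\geqslant n$. Moreover, $[\rho^{-i'}\omega_{i'}^+,f_i]$ is zero for $i>i'$ and non-zero for $i=i'$. Solving a triangular system, we find constants $c_i$ such that
$$
\sigma=\rho^{-n}\omega_n^-+\sum_{i=1}^{\min(n-1,d_j)}c_i\,\rho^{-i}\omega_i^+
$$
pairs to zero with the whole kernel. Let $V_n$ be a solution with this singular part. Then $\eps^nV_n=r^n\omega_n^-+O(\eps)$ in $C^2$ of the annulus.
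\end{proof}

To control the Taylor series at the origin we add $N$ scalar unknowns. For $1\leqslant n\leqslant N$ put
$$
L_n(u)=2n\int_{\abs z=1}u\,\omega_n^+\,d\theta .
$$
On the space $H_\eps=H^1(M_\eps)\oplus\mathbf R^N$, with the squared norm $\norm u^2+\abs y^2$, define
\begin{equation}
\label{ext}
Q_b(u,y)=q_b(u)-2\sum_{n=1}^Ny_nL_n(u)+\sum_{n=1}^N2\pi n\,y_n^2 .
\end{equation}

\begin{lemma}
\label{gap}
There is $c>0$ such that, for all sufficiently small $\eps$ and $b$:
\begin{itemize}
\item[(i)] $q_b\leqslant-c\norm\cdot^2$ on a $k$-dimensional subspace of $H^1(M_\eps)$;
\item[(ii)] $q_b\geqslant c\norm\cdot^2$ on a subspace of $H^1(M_\eps)$ of codimension at most $k+m$;
\item[(iii)] $Q_b\geqslant c\norm\cdot^2$ on a subspace of $H_\eps$ of codimension at most $k+m+N$.
\end{itemize}
\end{lemma}

We postpone the proof to Sect.~\ref{pgap}, and complete the proof of the theorem in three steps. Constants denoted by $C$ do not depend on $\eps$ or $b$, and $\abs s$, $\abs b$ are fixed norms on $\mathcal S$ and $\mathcal B$.

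\smallskip
\noindent
{\em Step 1: an approximate kernel.} For $s\in\mathcal S$ let $y(s)=(\alpha_1,\ldots,\alpha_N)$ be the singular coefficients in~\eqref{laurent} at the origin. We modify $s$ to a function $u_s\in H^1(M_\eps)$ in two ways.
\begin{itemize}
\item In the disc $\{\abs z<1\}$ we replace each term $\alpha_nr^{-n}\omega_n^+$ by $\alpha_nr^n\omega_n^+$.
\item For $j\geqslant1$ we replace $s$ inside the circle $\{r=1\}$ by $\psi v_\eps+(1-\psi)s$, continued as $v_\eps$ over the rest of the block. Here $v_\eps$ is given by Lemma~\ref{approx}, and $\psi(r)$ is a fixed cut-off equal to one for $r\leqslant0.6$ and to zero for $r\geqslant0.9$.
\end{itemize}
We do this for a basis of $\mathcal S$ and extend linearly. Put $Fs=(u_s,y(s))\in H_\eps$.

The jump of the radial derivative of $u_s$ across $\{\abs z=1\}$ contributes $\sum y_n(s)L_n(v)$ to $q_b(u_s,v)$. Also $L_n(u_s)=2\pi n\,y_n(s)$, because the regular part of~\eqref{laurent} is orthogonal to $\omega_n^+$. Hence all the terms that live on this circle cancel in~\eqref{ext}, and for every $(v,y')\in H_\eps$ we have
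\begin{equation}
\label{residual}
Q_b\bigl(Fs,(v,y')\bigr)=\int e_sv+\int_Ubsv .
\end{equation}
Here $e_s$ equals $-\Delta(\psi(v_\eps-s))$ on each annulus $\{1/2<\abs{z-x_j}<1\}$, $j\geqslant1$, and is zero elsewhere. By Lemma~\ref{approx} there are positive numbers $\delta=\delta(\eps)\to0$ with $\sup\abs{e_s}\leqslant\delta\abs s$.

Let $A$ be the operator that represents $Q_b$ on $H_\eps$. Both integrals in~\eqref{residual} are over subsets of $X$, where $\abs{u_s}\leqslant C\abs s$. Since $u_s=s$ on $U$, we obtain
\begin{equation}
\label{est}
\begin{gathered}
\norm{AFs}\leqslant C(\delta+\abs b)\abs s,\qquad \abs s\leqslant C\norm{Fs},\\
\abs{Q_b(Fs)-G(b)(s)}\leqslant C\delta\abs s^2 .
\end{gathered}
\end{equation}
The norm $\norm{Fs}$ may tend to infinity as $\eps\to0$. No upper bound for it is used below.

\smallskip
\noindent
{\em Step 2: the exact kernel.} The space $K=F\mathcal S$ has dimension $m+N$. By~\eqref{est} the operator $A$ differs from $PAP=0\oplus A^\perp$ by at most $C(\delta+\abs b)$ in norm, and we may assume that this is less than $c/2$. Then Lemma~\ref{gap} shows that the spectral subspace of $PAP$ for $(-\infty,-c/2]$ has dimension at least $k$, while the one for $(-\infty,c/2)$ has dimension at most $k+m+N$. The space $K$ accounts for the whole difference. Thus $A^\perp$ is invertible, and its inverse has norm at most $2/c$.

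Let $S_b$ be the Schur complement from Lemma~\ref{schur}, regarded as a form on $\mathcal S$. It is continuous in $b$, and~\eqref{est} gives
$$
\norm{S_b-G(b)}\leqslant C\delta+C(\delta+\abs b)^2 .
$$
For small $\eps$ the map $b\mapsto b-G^{-1}(S_b)$ therefore sends the ball $\{\abs b\leqslant\sqrt\delta\}$ into itself. Let $b$ be a fixed point. Then $S_b=0$, so the kernel of $Q_b$ is $JF\mathcal S$ and has dimension $m+N$. Moreover,
\begin{equation}
\label{close}
\norm{JFs-Fs}\leqslant C\sqrt\delta\,\abs s .
\end{equation}

The elements of this kernel of the form $(u,0)$ make up a subspace of dimension at least $m$. By~\eqref{ext} they satisfy
\begin{equation}
\label{jets}
u\in\ker q_b,\qquad L_1(u)=\ldots=L_N(u)=0 .
\end{equation}
By Lemma~\ref{gap} the index of $q_b$ is at least $k$, and the sum of its index and nullity is at most $k+m$. Hence the index is $k$, the nullity is $m$, and every $u\in\ker q_b$ arises in this way.

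\smallskip
\noindent
{\em Step 3: stability and vanishing orders.} If $JFs=(u,0)$, then~\eqref{close} gives $\abs{y(s)}\leqslant C\sqrt\delta\abs s$. Together with Lemma~\ref{approx}, this shows that the restrictions of $\ker q_b$ to $X$ converge to $\mathcal S_0$, as $m$-dimensional subspaces of $H^1(X)$. By Lemma~\ref{prod} the pairwise products of a basis of $\mathcal S_0$ are independent in $L^1(U)$. Independence is an open condition, so $q_b$ is stable for small $\eps$.

A function $u\in\ker q_b$ is harmonic near the closed unit disc. By~\eqref{jets} it has the form
$$
u=\beta_0+\sum_{n=1}^{m-1}\beta_nr^n\omega_n^-+O(r^m)
$$
at the origin. A rational function in $\mathcal R$ with no pole at the origin is a polynomial of degree at most $m-1$ divided by $\prod_{j\geqslant1}(z-x_j)^{d_j}$, so it is determined by its first $m$ Taylor coefficients. Thus the map $u\mapsto(\beta_0,\ldots,\beta_{m-1})$ is an isomorphism on $\mathcal S_0$, and hence on $\ker q_b$ for small $\eps$. The preimages of the standard basis vectors have vanishing orders $0,\ldots,m-1$.\qed

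\subsection{Proofs of Theorems~\ref{t1} and~\ref{t2}}
Any compact connected surface is a block of type $(0,0)$: take a non-negative potential that vanishes on a disc but not identically. We write $M$ as the connected sum of $k$ blocks from Proposition~\ref{three} and one block of type $(0,0)$.

Under the hypotheses of the first assertion of Theorem~\ref{t1}, the last block is a sphere with $l$ holes, and we use
\begin{itemize}
\item $h/2$ tori, if $M$ is orientable;
\item $(h-1)/2$ tori and one projective plane, if $h$ is odd;
\item $(h-2)/2$ tori and two projective planes, if $M$ is non-orientable and $h$ is even.
\end{itemize}
In each case these are at most $k$ blocks, and we add spheres to bring their number up to $k$. For each of these $k$ blocks the number $d$ exceeds the Euler genus by one. So Theorem~\ref{t3} gives a stable operator on $M$ of index $k$ and nullity $m=k+h+1$, with all the vanishing orders $0,\ldots,k+h$ at one point. Together with~\eqref{order}, this proves Theorem~\ref{t2}.

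If $k<h/2$, we use $k$ tori and let the block of type $(0,0)$ carry the rest of the topology. This gives a stable operator of index $k$ and nullity $m=3k+1$.

It remains to pass to the prescribed metric $g$. We use the following theorem of Marino and Spagnolo~\cite{MS}; for the formulation of $G$-convergence in terms of arbitrary solutions see~\cite[Chapter~5]{JKO}.

\begin{prop}
\label{ms}
Let $\Omega\subset\mathbf R^2$ be a bounded open set, and let $\mathcal A$ be a bounded measurable field of symmetric matrices on $\Omega$ that is uniformly positive definite. There are measurable scalar functions $\sigma_j$, bounded between two positive constants, with the following property. If $u_j\to u$ weakly in $W^{1,2}(\Omega)$ and $\dv(\sigma_j\nabla u_j)$ is bounded in $L^2(\Omega)$, then $\sigma_j\nabla u_j\to\mathcal A\nabla u$ weakly in $L^2(\Omega)$.
\end{prop}

In terms of $g$, the form of our stable operator is
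$$
q(u)=\int_M\bigl(\langle\mathcal A\nabla u,\nabla u\rangle_g+Wu^2\bigr)\dV_g,
$$
with a smooth positive symmetric tensor $\mathcal A$ and a smooth function $W$. Choose $\Lambda>0$ with $W+\Lambda\geqslant1$, and let $T$ be as in Lemma~\ref{res}, with $\mu=\mathit{Vol}_g$. Cover $M$, up to a null set, by finitely many disjoint open sets that are relatively compact in isothermal charts of $g$. Apply Proposition~\ref{ms} in each of them. This defines functions $\sigma_j$ on $M$, and we put
$$
T_j=\bigl(-\dv_g(\sigma_j\nabla\,\cdot)+W+\Lambda\bigr)^{-1}.
$$

Suppose that $f_j\to f$ weakly in $L^2$. The functions $T_jf_j$ are bounded in $H^1$, and by Proposition~\ref{ms} each of their weak limit points equals $Tf$. By Rellich's theorem $T_jf_j\to Tf$ strongly in $L^2$. Since $T$ is compact, it follows that $T_j\to T$ in norm. The same argument shows that $T_j$ changes arbitrarily little when $\sigma_j$ is approximated almost everywhere by smooth functions with the same bounds. So we may take $\sigma_j$ smooth.

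Lemma~\ref{res} now gives smooth functions $\sigma>0$ and $b$ such that the form
$$
\int_M\bigl(\sigma\abs{\nabla u}_g^2+(W+b)u^2\bigr)\dV_g
$$
has index $k$ and nullity $m$. The substitution $v=\sqrt\sigma\,u$ turns it into the form of $-\Delta_g+\nu$, where
$$
\nu=\frac{\Delta_g\sqrt\sigma}{\sqrt\sigma}+\frac{W+b}{\sigma}.
$$
This proves Theorem~\ref{t1}.\qed

\subsection{Proof of Lemma~\ref{gap}}
\label{pgap}
The term containing $b$ has norm at most $\sup\abs b$, so it is enough to consider $b=0$. Let
$$
H_0=H^1(\hat{\mathbf C})\oplus H^1(\Sigma_1)\oplus\ldots\oplus H^1(\Sigma_p)\oplus\mathbf R^N.
$$
We define a norm and a form $Q$ on $H_0$ by the same expressions as on $H_\eps$, taking the Dirichlet integral over the disjoint union of the surfaces.

Let $g_n$ be the function on $\hat{\mathbf C}$ that equals $r^n\omega_n^+$ for $\abs z\leqslant1$ and $r^{-n}\omega_n^+$ for $\abs z\geqslant1$. Then $L_n(u)=\int\nabla g_n\cdot\nabla u$. So the part of $Q$ on $H^1(\hat{\mathbf C})\oplus\mathbf R^N$ is
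$$
\int_{\hat{\mathbf C}}\Bigl\lvert\nabla\Bigl(u-\sum_{n=1}^Ny_ng_n\Bigr)\Bigr\rvert^2,
$$
which is non-negative and has nullity $N+1$. Hence $Q$ has index $k$ and nullity $m+N$.

Points have zero capacity, so each block has a $k_j$-dimensional negative subspace consisting of functions that vanish near $o_j$. For small $\eps$ these functions extend by zero to $M_\eps$, with no change in their norms or in the value of the form. This proves~(i).

For~(iii), write $Q=\norm\cdot^2-\Gamma$. The form $\Gamma$ is compact. It involves only $y$ and the values of $u$ on $U$, on the sets $C_j$ and on the circle $\{\abs z=1\}$. So it is defined on $H_\eps$ by the same expression, and there $Q_0=\norm\cdot^2-\Gamma$.

Let $w_1,\ldots,w_{k+m+N}\in H_0$ be independent eigenvectors of $\Gamma$ whose eigenvalues are at least one. There is $c\in(0,1/2)$ such that
\begin{equation}
\label{limit}
\Gamma(w)\leqslant(1-2c)\norm w^2\quad\text{if } w\in H_0\text{ and }\Gamma(w,w_i)=0\text{ for all }i.
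\end{equation}
The conditions $\Gamma(w,w_i)=0$ also make sense for $w\in H_\eps$. We claim that for small $\eps$ they imply $Q_0(w)\geqslant c\norm w^2$.

If not, there are unit vectors $w_\eps\in H_\eps$, with $\eps\to0$ along a sequence, that satisfy these conditions and have $\Gamma(w_\eps)>1-c$. Cut $M_\eps$ along the circles $\{r=\sqrt\eps\}$. By the Poincar\'e inequality, a subsequence of $w_\eps$ converges weakly in $W^{1,2}$ on compact subsets of the punctured sphere and of the punctured blocks. We may assume that the components in $\mathbf R^N$ converge too. The limit $w$ has finite Dirichlet integral, so it extends across the punctures to an element of $H_0$, and $\norm w\leqslant1$. By the compactness of the Sobolev and trace embeddings, $\Gamma(w,w_i)=0$ and $\Gamma(w)\geqslant1-c$. This contradicts~\eqref{limit}, and proves~(iii).

The same argument without the summand $\mathbf R^N$ proves~(ii).\qed

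\section{Laplace eigenvalues on perforated surfaces}
\label{holes}
Removing discs from a surface does not change its Euler genus, and so does not affect the bound of Theorem~\ref{t0}. Small holes can imitate a potential, as is used for plane domains in~\cite{CLZ}. Since our operators are stable, their multiplicities survive this replacement.

\begin{theorem}
\label{t4}
Let $M$ be a closed surface, and let $k$ be as in the first assertion of Theorem~\ref{t1}. There are a smooth metric on $M$ and a domain $\Omega$, the complement of finitely many disjoint closed discs, such that the Dirichlet Laplacian of $\Omega$ satisfies $\lambda_{k-1}<\lambda_k$ and $\lambda_k$ has multiplicity $k+h+1$.
\end{theorem}
\begin{proof}
Let $-\Delta_g+\nu$ be the stable operator of index $k$ and nullity $k+h+1$ obtained from Theorem~\ref{t3}. Choose $\Lambda>2$ with $W=\nu+\Lambda-1>0$, and put $T=(-\Delta_g+W+1)^{-1}$. We claim that $T$ is a norm limit of Dirichlet resolvents $T_j=(-\Delta_{\Omega_j}+1)^{-1}$ of domains of the stated kind, extended by zero to $L^2(M)$.

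As in the proof of Theorem~\ref{t1}, the operator $T$ is continuous under bounded almost everywhere convergence of $W$. So in proving the claim we may assume that the measure $W\dV_g$ is supported on finitely many disjoint squares in isothermal charts, and that on each of them it is a positive constant times Lebesgue measure.

We use the test functions of Cioranescu and Murat~\cite{CM}. Consider a square on which the constant is $c$. Divide it into cells of side $2\tau$, where $\tau\to0$ as $j\to\infty$. From each cell remove the concentric closed disc of radius $a$, where
$$
2\pi/\log(\tau/a)=4c\tau^2 .
$$
Let $\Omega_j$ be the resulting domain. Define $w_j$ to be zero on the holes, $\log(r/a)/\log(\tau/a)$ on the annuli $\{a\leqslant r\leqslant\tau\}$ around them, and one elsewhere. The Dirichlet integrals of the $w_j$ are bounded, and $w_j\to1$ weakly in $H^1$.

Suppose that $v_j\to v$ weakly in $H^1$ and that $v_j$ vanishes on the holes. By Green's formula, a cell contributes to $\int\nabla w_j\cdot\nabla v_j$ the mean of $v_j$ over the circle $\{r=\tau\}$ multiplied by $4c\tau^2$. The trace and Poincar\'e inequalities on the cells then give
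$$
\int_M\nabla w_j\cdot\nabla v_j\to\int_MWv\dV_g .
$$
Now let $f_j\to f$ weakly in $L^2$, and let $u$ be a weak limit point of $u_j=T_jf_j$ in $H^1$. Test the equation for $u_j$ with $w_j\phi$, where $\phi$ is smooth, and apply the last relation to $v_j=\phi u_j$. In the limit we obtain $u=Tf$. By Rellich's theorem it follows, as before, that $T_j\to T$ in norm. This proves the claim.

By Lemma~\ref{res}, for large $j$ there is a small smooth function $b$ such that the form
$$
\int_{\Omega_j}\bigl(\abs{\nabla u}^2-(\Lambda-1-b)u^2\bigr)\dV_g
$$
has index $k$ and nullity $k+h+1$ on the functions that vanish on $\partial\Omega_j$. The domain $\Omega_j$ with the metric $(\Lambda-1-b)g$ has the required properties, with $\lambda_k=1$.
\end{proof}

\end{document}
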